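\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem*{counterexample}{Counterexample}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
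\newcommand{\G}{\mathcal{G}}
\newcommand{\Oh}{\mathscr{O}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ebar}{{\bar\eta}}
\newcommand{\Fbar}{\bar{\F}_p}
\newcommand{\Xb}{\overline{X}}

\begin{document}
\title[Specialization of the monodromy group]{Specialization of the monodromy group\\ of stratified bundles in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\neq\Fbar$ be an algebraically closed field of characteristic $p$. We show that in a proper, or more generally regular singular, family of stratified bundles over $K$, the generic monodromy group is attained on a dense set of closed fibers. In particular, the strong form of the equicharacteristic $p$-curvature conjecture of Esnault and Langer holds over $K$, with no condition on the cardinality of $K$ or on the orders of the monodromy groups. An explicit family shows that $\Fbar$ is an exception for every $p$.
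\end{abstract}
\maketitle

\section{Introduction}

According to the conjecture of Grothendieck and Katz, finiteness of the monodromy of an algebraic flat connection can be read off from its reductions modulo primes. In the equicharacteristic version, the primes are replaced by the closed points of a parameter variety $S$. In characteristic zero this version is a theorem of Andr\'e \cite[Prop.~7.1.1]{An} and Hrushovski \cite[\S V]{Hr}. It is part of a more precise statement, due to Hrushovski and, in its general form, to Feng and Wibmer \cite{FW}: the generic differential Galois group of a family of equations, finite or not, is attained on a dense set of closed fibers.

Let now $K$ be algebraically closed of characteristic $p>0$. Let $X\to S$ be a smooth morphism of $K$-varieties with geometrically connected fibers, and let $\E$ be a relative stratified bundle, that is, a vector bundle with an action of $\D_{X/S}$. Esnault and Langer \cite[Question~1]{EL} asked, for $X\to S$ projective, whether the geometric generic fiber $\E_\ebar$ has finite monodromy when all closed fibers $\E_s$ do. They deduced from an example of Laszlo \cite{Ls} that the answer is negative over $\bar\F_2$. They also proved that it is positive if $K\neq\Fbar$ and the monodromy groups $\pi(\E_s)$ have order prime to $p$ \cite[Thm.~7.2]{EL}.

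Battiston \cite{Ba} extended this in two directions. Her main theorem gives a positive answer for all smooth families if $K$ is \emph{uncountable}. For countable $K\neq\Fbar$ she obtains a positive answer for proper or regular singular families, provided that the power of $p$ dividing $|\pi(\E_s)|$ is \emph{bounded}. She also constructs, over every countable $K$, a non-proper family with trivial closed fibers and infinite generic monodromy \cite[Prop.~5.1]{Ba}. As far as we know, the original question has remained open for countable $K\neq\Fbar$. We show that neither uncountability nor the bound is needed.

\begin{introthm}[See Corollary~\ref{finite}]\label{one}
Assume that $K\neq\Fbar$, and that $X\to S$ is proper or, more generally, that $\E_\ebar$ is regular singular. If $\E_s$ has finite monodromy for all closed points $s$ of a dense open subset of $S$, then $\E_\ebar$ has finite monodromy.
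\end{introthm}

This is a special case of our main result, which is the analogue in characteristic $p$ of the full specialization theorem. After a generically finite change of base, $\pi(\E_\ebar)$ spreads out to a smooth group scheme $\G$ over $S$ with $\pi(\E_s)\subset\G_s$ for all $s$ (Lemma~\ref{model}).

\begin{introthm}[See Theorem~\ref{main}]\label{two}
Assume that $K\neq\Fbar$ and $\E_\ebar$ is regular singular, or that $K$ is uncountable. Then the points $s\in S(K)$ with $\pi(\E_s)=\G_s$ are Zariski dense in $S$.
\end{introthm}

Laszlo's example and its generalization by Yang \cite{Ya} are in characteristic $2$. We give one in every characteristic.

\begin{counterexample}[See Proposition~\ref{example}]
For every $p$ there are a smooth projective curve $Y$ and a curve $S$ over $\Fbar$, and a stratified bundle of rank two on $Y\times S$ relative to $S$, whose monodromy is finite on all closed fibers and infinite on the geometric generic fiber.
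\end{counterexample}

Together with Battiston's counterexample, this determines the role of the ground field. The conclusions of Theorems~\ref{one} and~\ref{two} hold for all proper families, and for all regular singular ones, if and only if $K\neq\Fbar$. They hold for all smooth families if and only if $K$ is uncountable.

The uncountable case of Theorem~\ref{two} follows Battiston's argument, in which a closed point is made generic over a field of definition. For countable $K$ there may be no such point. As in characteristic zero, subgroups of $\G_s$ that lie in bounded families are excluded by constructibility, and tori are handled by N\'eron's specialization argument. The new difficulty comes from subgroups such as $\mathrm{SL}_2(\F_{p^m})\subset\mathrm{SL}_2$, or the graph of the $m$-th Frobenius in $\mathrm{SL}_2\times\mathrm{SL}_2$. They correspond to isomorphisms $\W_s\simeq F^{m*}\V_s$ in which $m$ depends on $s$.

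We exclude these in Proposition~\ref{twists} by considering the degrees of inseparability of the moduli points of the successive Frobenius descents of $\V$ and $\W$. If these degrees are unbounded, Hilbert's irreducibility theorem for an \emph{inseparable} polynomial bounds $m$. If they are bounded, the two families are formally determined by a single fiber.

\begin{notation}
Varieties are integral, separated and of finite type. We fix an algebraic closure $\Omega$ of $K(S)$ and let $\ebar=\Spec\Omega$. To \emph{localize} $S$ means to replace it by a smooth affine variety which is dominant and generically finite over it. This does not change the geometric fibers. The absolute Frobenius of any scheme is denoted by $F$.
\end{notation}

\section{Stratified bundles, Frobenius and exponents}\label{prelim}

In this section $X$ is a smooth variety over an algebraically closed field $k$ of characteristic $p$. The monodromy group $\pi(\E)=\pi(\E,x)\subset\GL(E_x)$ of $\E\in\Strat(X/k)$ is the Tannaka group of the category $\langle\E\rangle_\otimes$ at a point $x\in X(k)$. It is smooth \cite[Cor.~12]{dS}, and it is finite exactly when a finite \'etale cover trivializes $\E$ \cite[Lemma~1.1]{EL}. Restriction to a dense open subset is fully faithful and preserves monodromy groups \cite[Lemma~2.5]{Ki}.

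By Cartier descent, a stratified bundle $\V$ amounts to a sequence of vector bundles $(V_n)_{n\geq0}$ with isomorphisms $F^*V_{n+1}\simeq V_n$ \cite[Thm.~1.3]{Gi}. If $X$ is proper, the isomorphism classes of the $V_n$ determine $\V$ \cite[Prop.~1.7]{Gi}. In that case, for any $n_0,m\geq0$,
\begin{equation}\label{shift}
\W\simeq F^{m*}\V\iff W_{n+m}\simeq V_n\ \text{ for all }n\geq n_0.
\end{equation}
For a representation $V$, let $V^{[m]}$ be the representation obtained by raising the matrix coefficients to the power $p^m$. If $\V$ corresponds to $V$, then $F^{m*}\V$ corresponds to $V^{[m]}$, since $F^*\V$ is the subobject of $\mathrm{Sym}^p\,\V$ spanned by the $p$-th powers.

A \emph{good partial compactification} of $X$ is a smooth variety $\Xb\supset X$ such that $D=\Xb\setminus X$ is a strict normal crossing divisor. One calls $\V$ \emph{regular singular} if on every such $\Xb$ it has a \emph{logarithmic lattice}, that is, an extension to a vector bundle $\overline V$ stable under $\D_{\Xb/k}(\log D)$. If $X$ is proper, this is no condition.

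Let $X$ be a curve with smooth compactification $\Xb$, and let $z$ be a coordinate at $c\in D$. The operators $\theta_j=z^j\partial_z^{(j)}$ commute and satisfy $\theta_j^p=\theta_j$. The fiber at $c$ of a logarithmic lattice is a direct sum of subspaces on which each $\theta_j$ acts by $\binom{\alpha}{j}$, for certain $\alpha\in\Z_p$. We call these $\alpha$ the \emph{residues} of the lattice. Their classes in $\Z_p/\Z$ depend only on $\V$ and are its \emph{exponents}. We use the following facts (\cite[\S3]{Gi}, \cite[\S4 and Cor.~5.4]{Ki}):
\begin{itemize}
\item[--] the objects of $\langle\V\rangle_\otimes$ are regular singular, and their exponents lie in the group generated by those of $\V$;
\item[--] the exponents of an extension are those of its two terms, and residues add in tensor products;
\item[--] pullback along a finite map of curves multiplies exponents by the ramification index, and $F^*$ multiplies them by $p$;
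\item[--] $\V$ extends to a stratified bundle on $\Xb$ if and only if its exponents vanish.
\end{itemize}

\begin{lemma}\label{degree}
A logarithmic lattice $\overline L$ of rank one on the projective curve $\Xb$, with residues $\alpha_c$, has degree $-\sum_c\alpha_c$.
\end{lemma}
\begin{proof}
Fix $n$ and choose integers $a_c\equiv\alpha_c \pmod{p^n}$. The residues of $\overline L(\sum a_cc)$ are divisible by $p^n$. Applying $\prod_{0<j<p^n}(1-\theta_j^{p-1})$ to a generator of this lattice at $c$ therefore gives a generator killed by $\partial_z^{(j)}$ for $0<j<p^n$. By Cartier descent the lattice is a pullback under $F^n$, so $p^n$ divides $\deg\overline L+\sum a_c$. Now let $n$ tend to infinity.
\end{proof}

\section{The monodromy group in a family}

We first record some operations which preserve the dimension of the monodromy group. In the next two lemmas $X$ and $k$ are as in Section~\ref{prelim}, and $\E\in\Strat(X/k)$ has rank $r$.

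\begin{lemma}\label{dimension}
Let $\Phi\in\GL_r(\widehat\Oh_{X,x})$ be the matrix of a formal horizontal basis of $\E$ with respect to a local basis of $E$. Then
\[\dim\pi(\E)=\trdeg_{k(X)}k(X)(\Phi).\]
In particular, $\dim\pi(\E)$ is preserved by dominant generically \'etale pullback and by algebraically closed extension of $k$.
\end{lemma}
\begin{proof}
We may assume that $X$ is affine and $E$ is free. Let $G=\pi(\E)$, and let $\mathcal P\subset\GL_{r,X}$ be the Picard--Vessiot $G$-torsor, which parametrizes tensor isomorphisms from the fiber functor at $x$ to the forgetful functor. The stratified algebra $\Oh(\mathcal P)$ corresponds to the regular representation $\Oh(G)$ \cite[proof of Prop.~2.15]{Ki}. Formal horizontal trivializations define a horizontal homomorphism $\Oh(\mathcal P)\to\widehat\Oh_{X,x}$ with image $\Oh(X)[\Phi,\det\Phi^{-1}]$. Its kernel corresponds to a proper translation invariant ideal of $\Oh(G)$, hence is zero. This proves the formula.

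The right-hand side is unchanged by \'etale pullback. It is also unchanged by any extension $k_1\subset k_2$ of ground fields, algebraically closed or not, because the map $k_1[[x_1,\dots,x_d]]\otimes_{k_1} k_2\to k_2[[x_1,\dots,x_d]]$ is injective.
\end{proof}

\begin{lemma}\label{curve}
Let $d=\dim X\geq1$, and let $k_2$ be an algebraic closure of $k_1=k(u_2,\dots,u_d)$. There are a smooth connected $k_2$-curve $C$ and a morphism $C\to X_{k_2}$ with $\dim\pi(\E|_C)=\dim\pi(\E)$. If $\E$ is regular singular, so is $\E|_C$.
\end{lemma}
\begin{proof}
Choose \'etale coordinates $U\to\A^d$ centered at $x$. Let $C_1$ be the pullback to $U$ of the generic line $\A^1_{k_1}\to\A^d$, $z\mapsto(z,u_2z,\dots,u_dz)$. It is a smooth integral $k_1$-curve with function field $k(X)$. It has the rational point $x$, so $C=C_1\otimes k_2$ is connected. The substitution $k[[x_1,\dots,x_d]]\to k_1[[z]]$ is injective, so the field $k(X)(\Phi)$ is the same for $X$ and for $C_1$. The first claim now follows from Lemma~\ref{dimension} and its proof.

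A point $c$ at infinity of $C$ induces a divisorial valuation $v$ of $k(X)$. Blow up repeatedly the center of $v$ on a compactification of $X$, unless this center lies in $X$. By Zariski's lemma it eventually becomes a divisor. Normalizing and discarding a closed subset of the boundary, we get in either case a good partial compactification $\Xb$ on which $v$ has a center. Then $C\to\Xb_{k_2}$ extends across $c$, and a logarithmic lattice on $\Xb$ pulls back to one at $c$ (cf.\ \cite[Prop.~4.4]{Ki}).
\end{proof}

We return to a family $X\to S$ and $\E\in\Strat(X/S)$ of rank $r$. After localizing, we fix a section $x$ of $X\to S$ and a basis of $x^*E$. We put
\[G=\pi(\E_\ebar,x(\ebar))\subset\GL_{r,\Omega},\qquad H_s=\pi(\E_s,x(s))\subset\GL_{r,K}.\]
Although $\D_{X/S}$ is not finitely generated, a subbundle of a relative stratified bundle is horizontal as soon as its generic fiber is, and the same holds for morphisms. Indeed, vector bundles on $X$ have no $\Oh_S$-torsion.

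\begin{lemma}\label{model}
After localizing, $G$ is the geometric generic fiber of a smooth closed subgroup scheme $\G\subset\GL_{r,S}$ with the following properties.
\begin{itemize}
\item[i)] For every $s\in S(K)$, the group $H_s$ is contained in $\G_s$ and meets all its components. Hence $H_s=\G_s$ if and only if $\dim H_s=\dim G$.
\item[ii)] Let $\mathcal V$ be a representation of $\G$ on a vector bundle over $S$. After a further localization there is $\V\in\Strat(X/S)$ such that $\V_\ebar$ corresponds to $\mathcal V_\ebar$, and $\V_s$ to $\mathcal V_s|_{H_s}$ for all $s\in S(K)$.
\end{itemize}
\end{lemma}
\begin{proof}
By Chevalley's theorem, $G$ is the scheme-theoretic stabilizer of a subspace in a tensor construction on $\Omega^r$. The corresponding subbundle spreads out to a horizontal subbundle of the same construction on $\E$. Let $\G$ be the stabilizer of its restriction along $x$. Then $H_s\subset\G_s$, and $\G$ is smooth after shrinking $S$.

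For (ii), write $\mathcal V_\ebar$ as a subquotient of a tensor construction. Spread out the two subbundles involved, and the isomorphism of their quotient along $x$ with $\mathcal V$.

Finally, the regular representation of $G/G^0$ corresponds to $h_*\Oh$ for a connected Galois cover $h$ of $X_\ebar$ with group $G/G^0$. Spread out this representation and $h$, and apply (ii). We may assume that each $h_s$ is a connected Galois cover, that $\V_s\simeq h_{s*}\Oh$, and that $\G_s$ has $\deg h$ components, with $\G_s^0$ acting trivially on $\mathcal V_s$. Then $H_s$ acts on $\mathcal V_s$ through a group of order $\deg h$, so it maps onto $\G_s/\G_s^0$.
\end{proof}

For the rest of the section we make the following assumption.
\begin{itemize}
\item[$(*)$] $X$ is the complement of finitely many disjoint sections in a smooth projective family of connected curves $\Xb\to S$, and $\E_\ebar$ is regular singular.
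\end{itemize}
Let $\V$ be as in Lemma~\ref{model}(ii). After localizing, a logarithmic lattice of $\V_\ebar$ spreads out to a vector bundle $\overline V$ on $\Xb$. It is stable under the relative logarithmic operators, since $j_*V/\overline V$ has no $\Oh_S$-torsion, where $j\colon X\to\Xb$ is the inclusion. Along each boundary section, the simultaneous eigenspaces of the operators $z^i\partial_z^{(i)}$ are direct summands. Hence \emph{the residues are the same on all geometric fibers}, as was observed in \cite[proof of Lemma~7.4]{Ba}. In the same way, if the exponents of $\V_\ebar$ vanish, then after localizing $\V$ extends to an object of $\Strat(\Xb/S)$.

\begin{lemma}\label{subspaces}
Assume $(*)$, and let $\mathcal V$ be a representation of $\G$. After localizing, for every $s\in S(K)$, all $H_s$-stable subspaces of $\mathcal V_s$ are $\G_s$-stable.
\end{lemma}
\begin{proof}
An $H_s$-stable subspace is the fiber at $x(s)$ of a subobject of $\V_s$. This subobject extends to a subbundle $N\subset\overline V_s$ stable under the logarithmic operators. The residues of $N$ are among those of $\overline V$. By Lemma~\ref{degree} applied to $\det N$, the degree of $N$ lies in a finite set independent of $s$.

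The subbundles of the fibers of $\overline V$ with these degrees are parametrized by an open subset of a finite union of relative Quot schemes. Stability under each differential operator is a closed condition. So the horizontal ones are parametrized by a scheme $Q$ of finite type over $S$. Consider the locus in $Q$ where the fiber of $N$ along $x$ is not $\G$-stable. It is constructible and has no point over $\ebar$. Its image therefore misses a dense open subset of $S$.
\end{proof}

\section{Families of irreducible stratified bundles}\label{arith}

In this section $K\neq\Fbar$. We assume that $S$ is affine with an \'etale map $\phi\colon S\to\A^e_K$, and that $X\to S$ is a smooth \emph{projective} family of connected curves.

Let $\kappa_0\subset K$ be the field generated by a transcendence basis over $\F_p$, and let $\kappa\subset K$ be a finite extension of $\kappa_0$. Write $\mathbf t=(t_1,\dots,t_e)$ for the coordinates of $\A^e$. Given finitely many monic irreducible polynomials $f_i\in\kappa(\mathbf t)[Y]$, not necessarily separable, and a dense open subset of $\A^e_\kappa$, the corresponding \emph{Hilbert set} consists of the $\kappa$-points $a$ of this open subset at which all $f_i(a,Y)$ are defined and irreducible.

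The field $\kappa$ is imperfect, and it is a finitely generated transcendental extension of a subfield. Hence all its Hilbert sets are Zariski dense (\cite{Uc}, \cite[Thm.~13.4.2 and Prop.~12.4.3]{FJ}). This is the only use we make of the hypothesis $K\neq\Fbar$.

\begin{definition}
A subset of $S(K)$ is \emph{large} if, for every sufficiently large finite extension $\kappa$ of $\kappa_0$, it contains the preimage under $\phi$ of a Hilbert set in $\kappa^e$.
\end{definition}

Large sets are dense, finite intersections of large sets are large, and dense open subsets are large. In particular, we may shrink $S$ when proving that a set is large.

We always take $\kappa$ so large that $X$, $S$ and $\phi$ are defined over it. We do \emph{not} ask this of the stratified bundles. Let $\Lambda$ be the separable closure of $\kappa$ in $K$. As $\phi$ is \'etale, $\phi^{-1}(\kappa^e)\subset S(\Lambda)$.

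\begin{lemma}\label{hilbert}
Let $g\in\Lambda(S)$ be a function which is not a $p$-th power, and let $S'\to S_\kappa$ be finite \'etale. For all $s$ over a suitable Hilbert set:
\begin{itemize}
\item[i)] $g(s)$ is defined and is not a $p$-th power in $\Lambda$;
\item[ii)] every $\kappa(s)$-point of $S'$ over $s$ lies on a section of $S'\to S_\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
The minimal polynomial $f$ of $g^{1/p}$ over $\kappa(\mathbf t)$ is inseparable, so it is a polynomial in $Y^p$. If $f(\phi(s),Y)$ is irreducible, its root $g(s)^{1/p}$ is inseparable over $\kappa$. This gives (i).

For each component $S''$ of $S'$, use the minimal polynomial of a primitive element of $\kappa(S'')/\kappa(\mathbf t)$. Over a Hilbert set, the fibers of $S''\to\A^e_\kappa$ are spectra of fields. Then $S''$ has no $\kappa(s)$-point over $s$ unless it has degree one over $S_\kappa$.
\end{proof}

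Put $B=\Oh(S_\Lambda)$, $B_\delta=B^{1/p^\delta}$ and $\Lambda_\delta=\Lambda^{1/p^\delta}$. Then $K=\bigcup_\delta\Lambda_\delta$, and $B_\infty=\bigcup_\delta B_\delta$ is the perfection of $\Oh(S)$. A point $s\in S(\Lambda)$ extends uniquely to a map $B_\infty\to K$, which sends $B_\delta$ onto $\Lambda_\delta$.

Relative Cartier descent attaches to $\V\in\Strat(X/S)$ a sequence of bundles on the Frobenius twists of $X$ over $S$, compatibly with base change (cf.\ \cite[\S1]{EL}). Over the perfect ring $B_\infty$ these twists are identified with $X_{B_\infty}$ as schemes. We thus get bundles $V_n$ on $X_{B_\infty}$ with $F^*V_{n+1}\simeq V_n$. On each geometric fiber they restrict to the sequence of Section~\ref{prelim}.

The following proposition is the heart of the paper. Its point is that one set of parameters works for all $m$.

\begin{proposition}\label{twists}
Let $\V,\W\in\Strat(X/S)$ have irreducible geometric generic fibers. There is a large set of points $s$ such that, for all $m\geq0$,
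\[\W_s\simeq F^{m*}\V_s\ \Longrightarrow\ \W_\ebar\simeq F^{m*}\V_\ebar.\]
\end{proposition}
\begin{proof}
We may assume that $\V$ and $\W$ have the same rank $\rho$. By irreducibility and \cite[Prop.~2.3]{EM}, there is $n_0$ such that $V_{n_0,\ebar}$ and $W_{n_0,\ebar}$ are stable of degree zero. After shrinking $S$, this holds on all geometric fibers. A bundle whose Frobenius pullback is stable is itself stable, so it also holds for all $n\geq n_0$. Below, all indices $n$ are at least $n_0$.

Fix $\kappa$. Let $M$ be the moduli scheme of stable bundles of rank $\rho$ and degree zero on the fibers of $X_B\to\Spec B$. It is quasi-projective over $B$ and represents the \'etale sheafification of the moduli functor (\cite[Thm.~4.1]{La}, see also \cite[\S3]{EM}). Thus, for a strictly henselian local $B$-algebra $A$, the set $M(A)$ consists of the isomorphism classes of fiberwise stable bundles on $X_A$ of this rank and degree. Let $v_n,w_n\in M(B_\infty)$ be the classes of $V_n,W_n$.

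For a single $m$, the implication holds on a dense open subset. Indeed, if its conclusion fails, then by \eqref{shift} some $v_n$ and $w_{n+m}$ differ at $\ebar$, and hence at all points of a dense open subset. So we may discard finitely many values of $m$.

\smallskip
\emph{Degrees of inseparability.} For $y\in M(B_\infty)$, let $\delta(y)$ be the least $\delta\geq0$ with $y\in M(B_\delta)$. It exists because $M$ is of finite presentation. For $s\in S(\Lambda)$, let $\delta_s(y)$ be the least $\delta\geq 0$ with $y(s)\in M(\Lambda_\delta)$. We claim:
\begin{itemize}
\item[a)] $\delta_s(y)\leq\delta(y)$, with equality for all $s$ over a Hilbert set depending on $y$;
\item[b)] if the bundle $y'(s)$ is the pullback of the bundle $y(s)$ under a power of $F$, then $\delta_s(y')\leq\delta_s(y)$.
\end{itemize}
The inequality in (a) is clear. Suppose that $\delta=\delta(y)>0$. The schemes $\Spec B_i$ are normal and have the same underlying space. Hence there is a local function $f$ on $M$ such that $y^*f$ lies in the fraction field of $B_\delta$ but not in that of $B_{\delta-1}$. Lemma~\ref{hilbert}(i), applied to $g=(y^*f)^{p^\delta}$, gives $f(y(s))\notin\Lambda_{\delta-1}$, which proves (a).

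For (b), let $\delta=\delta_s(y)$. The field $\Lambda_\delta$ is separably closed, so $y(s)$ comes from a bundle on $X_{\Lambda_\delta}$. So do its pullbacks under the powers of $F$, since the absolute Frobenius commutes with the projection $X_s\to X_{\Lambda_\delta}$.

\smallskip
\emph{Case 1: the $\delta(w_n)$ are unbounded.} Choose $n$ with $\delta(w_n)>\delta(v_{n_0})$. By (a), we have $\delta_s(w_n)>\delta_s(v_{n_0})$ for all $s$ over a Hilbert set. Suppose that $\W_s\simeq F^{m*}\V_s$ for such an $s$, with $m\geq n-n_0$. Then $W_{n,s}$ is the pullback of $V_{n_0,s}$ under $F^{m+n_0-n}$, contradicting (b). Only finitely many $m$ remain.

\smallskip
\emph{Case 2: the $\delta(w_n)$ are bounded and the $\delta(v_n)$ are not.} Choose $n$ with $\delta(v_n)>\sup_i\delta(w_i)$. By (a), for all $s$ over a Hilbert set we have $\delta_s(v_n)>\delta_s(w_{n+m})$ for every $m$. By \eqref{shift}, the hypothesis of the implication never holds at such an $s$.

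\smallskip
\emph{Case 3: all $v_n$ and $w_n$ lie in $M(B_\delta)$ for one $\delta$.} We prove the implication for every $s\in S(\Lambda)$, using the familiar insensitivity of Frobenius divided sheaves to nilpotent thickenings.

Let $(A,\m)$ be the completed local ring of $B_\delta$ at $s$. It is regular with residue field $\Lambda_\delta$, so it is strictly henselian, as is its perfection $A_\infty$. Let $V'_n$ and $W'_n$ be the bundles on $X_A$ with classes $v_n$ and $w_n$. Over $A_\infty$, the bundle $V'_n$ becomes isomorphic to the pullback of $V_n$. Hence $F^*V'_{n+1}$ and $V'_n$ become isomorphic over $A_\infty$. In particular, $F^*V'_{n+1}$ is fiberwise stable. As $M(A)\to M(A_\infty)$ is injective, we obtain isomorphisms on $X_A$ itself:
\[F^*V'_{n+1}\simeq V'_n,\qquad\text{and likewise}\qquad F^*W'_{n+1}\simeq W'_n.\]

Assume that $\W_s\simeq F^{m*}\V_s$. Then $v_n(s)=w_{n+m}(s)$ for all $n$, so $V'_n$ and $W'_{n+m}$ are isomorphic on $X_{A/\m}$. Put $A_j=A/\m^{p^j}$. The endomorphism $F^j$ of $X_{A_j}$ factors through the closed subscheme $X_{A/\m}$. On $X_{A_j}$ we therefore have
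\[V'_n\simeq F^{j*}V'_{n+j}\simeq F^{j*}W'_{n+m+j}\simeq W'_{n+m}.\]
So $v_n=w_{n+m}$ in $M(A_j)$ for every $j$, and hence in $M(A)$. Since $B_\delta\to A$ is injective and $M$ is separated, $v_n=w_{n+m}$ in $M(B_\delta)$. We conclude by \eqref{shift}.
\end{proof}

In rank one we need to control all multiplicative relations.

\begin{proposition}\label{lines}
Let $\LL_1,\dots,\LL_b\in\Strat(X/S)$ have rank one. There is a large set of points $s$ with the following property: if $\LL=\bigotimes_i\LL_i^{\otimes\nu_i}$ with $\nu\in\Z^b$ and $\LL_s$ is trivial, then $\LL_\ebar$ is trivial.
\end{proposition}
\begin{proof}
Let $J$ be the relative Jacobian. Shrink $S$ so that the zero section is open in the topological space of the finite $S$-scheme $J[p]$. Take $\kappa$ so large that the line bundles underlying the $\LL_i$ define elements of $\Gamma=J(S_\kappa)$. The field $\kappa(S)$ is purely transcendental over a finitely generated field over which $J$ is defined, and abelian varieties acquire no points in purely transcendental extensions. So $\Gamma$ is finitely generated, by the Mordell--Weil--N\'eron theorem.

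We recall N\'eron's proof that $\Gamma\to J_s(\kappa(s))$ is injective over a Hilbert set (cf.\ \cite[\S11.1]{Se}). Choose a prime $\ell\neq p$ with $\Gamma[\ell]=0$. Apply Lemma~\ref{hilbert}(ii) to the covers $[\ell]^{-1}(\gamma)$, where $\gamma$ runs through representatives of $\Gamma/\ell\Gamma$, including $0$. It shows that $J_s(\kappa(s))$ has no $\ell$-torsion, and that $\Gamma/\ell\Gamma$ injects into its quotient by $\ell$. The kernel of specialization is then $\ell$-divisible, hence finite. It is zero once we avoid the zeros of the finitely many nonzero torsion elements of $\Gamma$.

Take such an $s$ and suppose that $\LL_s$ is trivial. Let $l_n\in J(B_\infty)$ be the class of $L_n$. Then $pl_{n+1}=l_n$ and $l_n(s)=0$ for all $n$. By injectivity, $l_0=0$. If $l_n=0$, then $l_{n+1}$ is a point of $J[p]$ which meets the zero section. As $\Spec B_\infty$ is connected and reduced, $l_{n+1}=0$. Thus all $L_{n,\ebar}$ are trivial, and so is $\LL_\ebar$.
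\end{proof}

\section{Subgroups of the monodromy group}

We need two criteria for a subgroup to be the whole group. All groups in this section are over $K$, and $H$ is always closed and reduced. The first criterion combines a reduction to finite subgroups of simple groups, in the spirit of \cite[\S11]{GT}, with the usual Goursat--Ribet argument.

\begin{lemma}\label{reductive}
Let $R$ be a connected reductive group. There are a representation $U$ of $R$ and a finite set $\mathcal R$ of irreducible representations of $R$, such that a subgroup $H\subset R$ equals $R$ whenever:
\begin{itemize}
\item[a)] every $H$-stable subspace of $U$ is $R$-stable;
\item[b)] for $V,W\in\mathcal R$ and $m\geq0$, if $W\simeq V^{[m]}$ over $H$, then $W\simeq V^{[m]}$ over $R$;
\item[c)] no nontrivial character of $R$ is trivial on $H$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R_1,\dots,R_b$ be the simple factors of the adjoint group of $R$. Let $\mathcal R$ consist of the irreducible representations $L(\beta)$ of the $R_i$ whose highest weight $\beta$ is a dominant root. We denote $n$-th Frobenius kernels by a subscript $(n)$. Put $n=2\dim R+1$ and
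\[U=\bigoplus_i\Oh(R_{i,(n)})\oplus\bigoplus_{V\in\mathcal R}V,\]
where $R$ acts on the first summands by conjugation. Let $H$ satisfy (a)--(c), and let $H_i$ be its image in $R_i$.

\smallskip
\emph{The group $H_i$ is infinite.} Let $V\in\mathcal R$ be a representation of $R_i$. By (a) it is irreducible over $H_i$. If $H_i$ were finite, $V|_{H_i}$ would be defined over a finite field, so $V\simeq V^{[m]}$ over $H$ for some $m\geq1$. This contradicts (b), as the two highest weights differ.

\smallskip
\emph{We have $H_i=R_i$.} Let $h=\dim H_i>0$ and $g=\dim R_i$. The ideal of $N=H_{i,(n)}$ in $\Oh(R_{i,(n)})$ is $H$-stable, so $N$ is normal in $R_i$ by (a). Let $N'$ be the kernel of the map from $R_i$ to the adjoint group of $R_i/N$. The center of a simple group has order at most its rank plus one, so $[N':N]\leq g$.

An isogeny between adjoint simple groups is a power of Frobenius composed with an isomorphism or with a special isogeny, whose kernel has height one \cite[Thm.~1.7]{Pi}. Hence $R_{i,(a)}\subset N'\subset R_{i,(a+1)}$ for some $a$. Since $h>0$, the height of $N$ is exactly $n$, so $a\geq n-1$. Comparing orders gives $gp^{nh}\geq p^{(n-1)g}$. If $h<g$, this yields $p^{n-g}\leq g$, contrary to the choice of $n$.

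\smallskip
\emph{The image $H'$ of $H$ in $R_i\times R_j$ is the whole product for $i\neq j$.} Suppose not. The groups $R_i(K)$ and $R_j(K)$ are simple, so by Goursat's lemma both projections of $H'$ are bijective. Thus $H'$ is a connected simple group and the projections are isogenies.

Let $\gamma$ be a dominant root of $H'$. There are dominant roots $\beta$ of $R_i$ and $\beta'$ of $R_j$ which pull back to $p^a\gamma$ and $p^{a'}\gamma$, say with $a\leq a'$. Then $L(\beta)$ and $L(\beta')$ restrict to $L(\gamma)^{[a]}$ and $L(\gamma)^{[a']}$. So $L(\beta')\simeq L(\beta)^{[a'-a]}$ over $H$, contradicting (b).

\smallskip
A subgroup of a finite product of perfect groups which maps onto each factor and each pair of factors is the whole product, as one sees by taking iterated commutators. So $H$ maps onto $\prod R_i$, and therefore contains $[R,R]$. By (c) it maps onto the torus $R/[R,R]$.
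\end{proof}

\begin{lemma}\label{unipotent}
Let $T\subset\GL_r$ be a torus. There is a representation $U_T$ of $\GL_r$ with the following property. Let $G'\subset\GL_r$ be a connected group which is generated by tori and has $T$ as a maximal torus. Let $H\subset G'$ map onto the reductive quotient of $G'$. If every $H$-stable subspace of $U_T$ is $G'$-stable, then $H=G'$.
\end{lemma}
\begin{proof}
A subgroup of $\GL_r$ generated by conjugates of $T$ is closed, and it is a product of $2r^2$ such conjugates \cite[Prop.~2.2 and its proof]{Bo}. These products form a constructible family parametrized by $(\GL_r)^{2r^2}$. By noetherian induction, there is $d$ such that all closed members of this family are zero sets in $\GL_r$ of polynomials of degree at most $d$ in the matrix entries. Let $U_T$ be the space of polynomials of degree at most $d$, with the conjugation action.

The groups $H$ and $G'$ have the same rank, so the maximal tori of $H$ are $G'$-conjugate to $T$. Let $H_1$ be the normal subgroup of $H$ that they generate. The elements of $U_T$ vanishing on $H_1$ form an $H$-stable, hence $G'$-stable, subspace. Its zero set $H_1$ is therefore normal in $G'$. Thus $H_1$ contains all maximal tori of $G'$, and $H_1=G'$.
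\end{proof}

The hypothesis on $G'$ holds for the groups we have to consider. The argument is that of dos Santos \cite{dS}; see also \cite[Prop.~2.4]{EM}.

\begin{lemma}\label{tori}
If the monodromy group of a regular singular stratified bundle on a curve over an algebraically closed field $k$ is connected, then it is generated by tori.
\end{lemma}
\begin{proof}
Otherwise the group has a nontrivial connected unipotent quotient, and hence a quotient $\mathbb G_a$. This gives an extension $\V$ of the unit object by itself with monodromy $\mathbb G_a$. Its exponents vanish, so we may regard it as such an extension on the projective curve $\Xb$.

The classes $c_n\in H^1(\Xb,\Oh)$ of the $V_n$ satisfy $c_n=F^*c_{n+1}$. They therefore lie in the part on which $F^*$ is bijective, which is $H^1_{\text{\'et}}(\Xb,\F_p)\otimes k$. A single finite \'etale cover kills this space. On that cover all $V_n$ are trivial, and hence so is $\V$. So $\V$ has finite monodromy, a contradiction.
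\end{proof}

\section{A counterexample over the algebraic closure of a finite field}

Before proving the main theorem, we show that $\Fbar$ has to be excluded. As in \cite[\S\S1,4]{EL}, we use a family of bundles fixed by a partial Frobenius. The shape of the example was suggested by the modular curves of $\mathcal D$-elliptic sheaves \cite{LRS}, but nothing from that theory is needed.

\begin{proposition}\label{example}
Let $K=\Fbar$. There are a smooth projective curve $Y$, an open subset $S\subset\A^1_K$ and $\E\in\Strat(Y\times S/S)$ of rank two, such that $\pi(\E_s)$ is finite for every $s\in S(K)$ and $\pi(\E_\ebar)$ is infinite.
\end{proposition}
\begin{proof}
Let $q\geq4$ be a power of $p$. We carry out the construction over $\F_q$. Choose $\lambda\in\F_q\setminus\{0,1\}$ and put $P(x)=x(x-1)(x-\lambda)$. Let
\[C=\Spec\F_q[x,P(x)^{-1}],\qquad S=\Spec\F_q[t,P(t)^{-1}].\]
Consider the matrix
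\[A(x)=\begin{pmatrix}1&x-t\\[2pt] \dfrac{P(x)-P(t)}{(x-t)P(t)}&-1\end{pmatrix},
\qquad\text{which satisfies}\qquad A(x)^2=\frac{P(x)}{P(t)}.\]
Let $\sigma$ be the product of the $q$-Frobenius of a curve with the identity of $S$. Then $A$ defines an isomorphism $\sigma^*\Oh^2\to\Oh^2$ on $C\times S$. Iterating such an isomorphism gives a stratification relative to $S$ \cite[\S1]{EL}, which we call $\E$. A change of basis $g$ replaces $A$ by $g^{-1}A\,\sigma^*g$.

\smallskip
\emph{Extension to a projective curve.} Let $N=q^2-1$. Let $Y$ be the smooth projective curve obtained by adjoining $N$-th roots of $x$, $x-1$ and $x-\lambda$. It is geometrically connected and \'etale over $C$.

At $c\in\{0,1,\lambda\}$ put $w=x-c$ and $\epsilon=0$. At $c=\infty$ put $w=1/x$ and $\epsilon=2$. In each case $w^\epsilon A$ is regular near $w=0$, and its determinant is $w$ times a unit. At $w=0$ it has trace zero and kills the column vector $(t-c,1)$, respectively $(0,1)$. After a change of basis in $\GL_2(\Oh(S))$ we thus have
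\[w^\epsilon A=\begin{pmatrix}wa_{11}&a_{12}\\ wa_{21}&wa_{22}\end{pmatrix},\]
where the $a_{ij}$ are regular and $wa_{11}a_{22}-a_{12}a_{21}$ is a unit near $w=0$. On $Y$ we can write $w=z^N$. For $g=z^{\epsilon(q+1)}\diag(z^{-q},z^{-1})$ we find
\[g^{-1}A\,\sigma^*g=\begin{pmatrix}z^{q-1}a_{11}&a_{12}\\ a_{21}&z^{q^2-q}a_{22}\end{pmatrix},\]
which is regular and invertible along $z=0$. These bases extend $\Oh^2$ to a bundle $E$ on $Y\times S$ with $\sigma^*E\simeq E$. So the pullback of $\E$ extends to $Y\times S$. By Lemma~\ref{dimension}, it suffices to prove both assertions on $C$.

\smallskip
\emph{The closed fibers.} Let $s\in S(K)$ and $k=\F_q(t(s))$. By Lang's theorem for $\mathrm{Res}_{k/\F_q}\GL_2$, the equation $Z=A_s\,\sigma^*Z$ defines an \'etale $\GL_2(k)$-torsor over $C$. The columns of $Z$ form a horizontal basis of the pullback of $\E_s$. Hence $\pi(\E_s)$ is the geometric monodromy group $\Delta_s\subset\GL_2(k)$ of this torsor, and it is finite.

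\smallskip
\emph{The generic fiber.} The geometric Frobenius of the torsor at a point $\xi\in C(\F_{q^2})$ is conjugate in $\GL_2(K)$ to $A_s(\xi)A_s(\xi^q)$. It is scalar if $\xi\in C(\F_q)$, and such points exist because $q\geq4$. The Frobenius elements of two $\F_{q^2}$-points differ by an element of $\Delta_s$.

Fix $\xi\in\F_{q^2}\setminus\F_q$ and put $\xi'=\xi^q$. It follows that $A_s(\xi)A_s(\xi')$ is conjugate to a scalar multiple of an element of $\Delta_s$. If $\pi(\E_\ebar)$ were finite, then $|\Delta_s|$ would be bounded, by Lemma~\ref{model}. The function $\tr^2/\det$ would then take only finitely many values on the matrices $A_s(\xi)A_s(\xi')$. But direct multiplication gives
\[\frac{\tr^2}{\det}\big(A(\xi)A(\xi')\big)=
\frac{\big(P(\xi)+P(\xi')-(\xi-\xi')^2(\xi+\xi'+t-1-\lambda)\big)^2}{P(\xi)P(\xi')},\]
which is a nonconstant polynomial in $t$.
\end{proof}

\begin{remark}
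Extend scalars in this example to any algebraically closed $K\supset\Fbar$. The generic monodromy stays infinite, while the fibers over the dense subset $S(\Fbar)$ have finite monodromy. So the dense open subset in Theorem~\ref{one} cannot be replaced by a dense subset, and the dense set in Theorem~\ref{two} need not contain a nonempty open one.
\end{remark}

\section{The main theorem}

\begin{theorem}\label{main}
Let $K$ be an algebraically closed field of characteristic $p$, let $X\to S$ be a smooth morphism of $K$-varieties with geometrically connected fibers, and let $\E\in\Strat(X/S)$. Assume one of the following:
\begin{itemize}
\item[i)] $K\neq\Fbar$ and $\E_\ebar$ is regular singular, the latter being automatic if $X\to S$ is proper;
\item[ii)] $K$ is uncountable.
\end{itemize}
Localize $S$ and let $\G$ be the model of $\pi(\E_\ebar)$ given by Lemma~\ref{model}. Then $\pi(\E_s)=\G_s$ for a Zariski dense set of points $s\in S(K)$.
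\end{theorem}
\begin{proof}
By Lemma~\ref{model}(i), it suffices to prove that $\dim H_s=\dim G$ on a dense set. This may be checked after localizing.

In case (ii) we argue as in \cite[\S6]{Ba}. The triple $(X,S,\E)$ descends to a triple $(X',S',\E')$ over a countable algebraically closed field $K'\subset K$. The points $s\in S(K)$ over the generic point of $S'$ are dense, as they form the complement of countably many proper closed subsets. For such an $s$, both $\E_s$ and $\E_\ebar$ are obtained from the geometric generic fiber of $\E'$ by extension of scalars. Lemma~\ref{dimension} gives the claim.

Assume now (i). We may suppose that the relative dimension $d$ is positive.

\smallskip
\emph{Step 1: reduction to curves.} Let $C$ be the curve given by Lemma~\ref{curve} for $\E_\ebar$. Its ground field is an algebraic closure of $K(S\times\A^{d-1})$. Let $\Gamma\subset\Z_p/\Z$ be the group generated by the exponents of $\E|_C$, and let $N$ be the order of its torsion subgroup. Then $N$ is prime to $p$, and $N\Gamma$ is torsion free.

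Choose a finite separable cover $C'\to C$ which dominates the Galois cover attached to the group of components of $\pi(\E|_C)$, and whose ramification indices at infinity are all divisible by $N$. For the latter, adjoin an $N$-th root of a function with a simple zero at each point at infinity. By Lemma~\ref{dimension}, the group $\pi(\E|_{C'})$ is the identity component of $\pi(\E|_C)$, so it has dimension $\dim G$. The exponents of $\E|_{C'}$ lie in $N\Gamma$.

Spread out $C'$ to a family of curves $X'\to S'$, with $S'\to S$ dominant and with an $S$-morphism $X'\to X$. If $s'\in S'(K)$ lies over $s$, then $\pi(\E|_{X'_{s'}})$ embeds in $H_s$, and $\dim H_s\leq\dim G$. So it suffices to treat the family $X'\to S'$. We may therefore assume that $(*)$ holds, that $G$ is connected, and that no object of $\langle\E_\ebar\rangle_\otimes$ has a nonzero torsion exponent.

\smallskip
\emph{Step 2: reduction to the reductive quotient.} By Lemma~\ref{tori}, the group $G$ is generated by tori, so it is a finite product of tori. Its reductive quotient is $R\otimes_K\Omega$ for a reductive $K$-group $R$. In a suitable basis, it has a maximal torus $T\otimes_K\Omega$ with $T\subset\GL_{r,K}$ diagonal.

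These properties spread out. After localizing we have a homomorphism $\G\to R\times S$, and each $\G_s$ is connected, is generated by tori, has maximal torus $T$ and has reductive quotient $R$.

Let $U$, $\mathcal R$ and $U_T$ be as in Lemmas~\ref{reductive} and~\ref{unipotent}, and apply Lemma~\ref{subspaces} to $U$ and $U_T$. By Lemma~\ref{unipotent}, we have $H_s=\G_s$ as soon as $H_s$ maps onto $R$. The image of $H_s$ in $R$ satisfies condition (a) of Lemma~\ref{reductive} for every $s$. It remains to obtain conditions (b) and (c).

\smallskip
\emph{Step 3: condition \textup{(b)}.} Let $V,W\in\mathcal R$, and let $\V,\W$ be the relative stratified bundles given by Lemma~\ref{model}(ii). An isomorphism $W\simeq V^{[m]}$ over $H_s$ means that $\W_s\simeq F^{m*}\V_s$. It forces the exponents of $\W$ to be $p^m$ times those of $\V$. Recall that the exponents do not depend on $s$.

Suppose that $\V$ or $\W$ has a nonzero exponent. As this exponent has infinite order, at most finitely many $m$ can occur, independently of $s$. For each of them apply Lemma~\ref{subspaces} to $W\oplus V^{[m]}$. The graph of an isomorphism over $H_s$ is then $R$-stable, as required.

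Suppose instead that all exponents vanish. Then $\V$ and $\W$ extend to $\Xb$, with irreducible geometric generic fibers. Proposition~\ref{twists} gives (b) for this pair on a large set.

\smallskip
\emph{Step 4: condition \textup{(c)}.} Apply Lemma~\ref{model}(ii) to a basis of the character group of $R$. Taking tensor products, we get a relative stratified line bundle $\LL_\chi$ for every character $\chi$. If $\chi$ is trivial on some $H_s$, the exponents of $\LL_\chi$ vanish. The characters with vanishing exponents form a finitely generated group, and after localizing their line bundles extend to $\Xb$. Proposition~\ref{lines}, applied to a set of generators, gives (c) on a large set.

\smallskip
Steps 2--4 involve only finitely many localizations. We perform all of them first, shrink $S$ so that it has an \'etale map to an affine space, and only then apply Propositions~\ref{twists} and~\ref{lines}. The intersection of the finitely many large sets so obtained is dense, and $H_s=\G_s$ at each of its points.
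\end{proof}

For finite monodromy we obtain a criterion valid for all smooth families.

\begin{corollary}\label{finite}
Let $K\neq\Fbar$, let $X\to S$ be a smooth morphism of $K$-varieties with geometrically connected fibers, and let $\E\in\Strat(X/S)$. The following are equivalent:
\begin{itemize}
\item[i)] $\pi(\E_\ebar)$ is finite;
\item[ii)] $\pi(\E_s)$ is finite for all closed points of a dense open subset of $S$, and $\E_\ebar$ becomes regular singular on a finite \'etale cover of $X_\ebar$.
\end{itemize}
If they hold, then $\pi(\E_s)\simeq\pi(\E_\ebar)$ as abstract groups for all closed points of a dense open subset of $S$.
\end{corollary}
\begin{proof}
Assume (i). Then $\E_\ebar$ becomes trivial, hence regular singular, on a finite \'etale cover. After localizing, $\G$ is a constant finite group, and $H_s=\G_s$ for all $s$ by Lemma~\ref{model}(i). This proves (ii) and the last assertion.

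Assume (ii). Spread out a connected component of the cover and pull $\E$ back to it. By Lemma~\ref{dimension}, this does not change the dimensions of the monodromy groups. Theorem~\ref{main} then gives a point $s$ of the given open subset with $\dim\pi(\E_\ebar)=\dim\pi(\E_s)=0$.
\end{proof}

\end{document}
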